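# Closed-form semiclassical limit of chaotic resonance states under vanishing randomization

Claude

*Autonomous unpublished manuscript*

**Abstract.** The semiclassical limit of resonance states is determined for chaotic maps with partial escape and a vanishing random perturbation. We add to the deterministic quantum baker map a Gaussian matrix whose norm tends to zero with Planck's constant. The classical dynamics is unchanged, so the multifractal structure is not cut off at any classical scale. We prove that, almost surely, every sequence of resonance states with limiting decay rate $\gamma$ converges to one explicit conditionally invariant measure. It is a Bernoulli measure weighted by a power of the total intensity along the orbit, with a limiting form at the typical decay rate. The result holds for all $\gamma$ between the natural and the inverse natural decay rate, apart from an at most countable and generically empty set. The formula extends to Anosov maps. For these we also show that classical data alone cannot select the limit for all quantizations.

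## 1. Introduction

In a closed system with ergodic classical dynamics, almost all eigenstates become uniform on phase space in the semiclassical limit [1]. Their fluctuations are modelled by Gaussian random waves [2].

With escape, eigenstates are replaced by resonance states with a decay rate $\gamma$. Their semiclassical limits are conditionally invariant measures [3]. There are infinitely many such measures for a given $\gamma$, and the problem is to select the right one. Exact answers are known for the solvable Walsh-quantized baker map [4]. For partial escape there are three main proposals:

- Clauß, Altmann, Bäcker and Ketzmerick [5] constructed explicit product measures. They found numerically that these are only approximations at intermediate $\gamma$.
- Clauß and Ketzmerick [6] randomized the baker map on rectangles of fixed size. They conjectured that the limit for this model solves an extremum problem derived from a local random vector model.
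- Ketzmerick, Lorenz and Schmidt [7] extended that conjecture to general chaotic systems by means of Ulam matrices, with strong numerical support.

The last two measures are defined by large nonlinear systems on a finite partition, and their convergence under refinement is supported only numerically. The underlying difficulty is that local randomization is a perturbation of order one. It changes the classical dynamics and removes the multifractal structure below a fixed scale. A description without such a scale was posed as an open problem in [6].

In this paper we use a randomization that has no scale and whose operator norm tends to zero. We prove that the resonance states converge to

$$
\mathrm d\mu_\gamma\;\propto\;\Big(\sum_{j\in\mathbb Z}I_j\Big)^{|\kappa|-1}\mathrm d\nu_\gamma .
$$

Here $I_j$ is the intensity along the orbit, compensated for the decay $\mathrm e^{-\gamma j}$. The exponent $\kappa$ solves one scalar equation, and $\nu_\gamma$ is a Bernoulli measure. Thus the conjectured, implicit and coarse-grained description is replaced by a theorem with a closed formula that is conditionally invariant on all scales. The theorem concerns perturbed maps. It makes no claim about the exactly unperturbed matrix or about the locally randomized model of [6].

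Several ingredients come from other fields. Small Gaussian perturbations are a standard tool for non-normal spectra [8], and their effect on eigenvectors has been studied for Toeplitz matrices [9]. Our random matrix step follows the Kac–Rice approach of [10]. The classical problem leads to the recursion of Derrida and Hilhorst [11]. The exponent $\kappa$ and sums like $\sum_jI_j$ are familiar from Kesten's renewal theory [12]. What is new, to our knowledge, is the measure $\mu_\gamma$ as a description of resonance states and the proof of convergence.

Sections 2 and 3 define the classical and the quantum map. Section 4 introduces the measures and states the theorem, whose proof is completed in Sec. 5. Anosov maps are treated in Sec. 6, and Sec. 7 gives an outlook. Three technical proofs are placed in appendices.

## 2. Classical baker map with escape

### 2.1. Symbolic dynamics and decay rates

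The $n$-baker map is $T(q,p)=(nq-k,(p+k)/n)$ with $k=\lfloor nq\rfloor$. Write $q=0.\alpha_0\alpha_1\ldots$ and $p=0.\alpha_{-1}\alpha_{-2}\ldots$ in base $n$, so that $\alpha_j\circ T=\alpha_{j+1}$. The symbols with $j\ge0$ form the future and the others the past. A rectangle is a set on which $\alpha_{-J},\dots,\alpha_{J-1}$ are fixed. Under the Lebesgue measure $\mu_{\rm L}$ the symbols are independent and uniform. Averages over $\mu_{\rm L}$ are written $\langle\cdot\rangle$.

The reflectivity is $r=r_{\alpha_0}$, where $r_0,\dots,r_{n-1}$ are positive and not all equal. The natural, typical and inverse natural decay rates are

$$
\gamma_{\rm nat}=-\ln\langle r\rangle\;<\;\gamma_{\rm typ}=-\langle\ln r\rangle\;<\;\gamma_{\rm inv}=\ln\langle 1/r\rangle .
$$

### 2.2. Intensity along an orbit

For $\gamma\in(\gamma_{\rm nat},\gamma_{\rm inv})$ put $\rho=\mathrm e^{\gamma}r$ and $\rho_j=\rho\circ T^j$. Define

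$$
I_0=1,\qquad I_{j+1}=\rho_jI_j\quad(j\in\mathbb Z),\qquad Z=\sum_{j\in\mathbb Z}I_j . \tag{1}
$$

The function $\Lambda(\beta)=\ln\langle\rho^\beta\rangle$ is strictly convex, vanishes at $0$, and satisfies

$$
\Lambda(1)=\gamma-\gamma_{\rm nat},\qquad \Lambda'(0)=\gamma-\gamma_{\rm typ},\qquad \Lambda(-1)=\gamma_{\rm inv}-\gamma . \tag{2}
$$

For $\gamma\ne\gamma_{\rm typ}$ it therefore has exactly one further zero $\kappa$:

$$
\frac1n\sum_{k}(\mathrm e^{\gamma}r_k)^{\kappa}=1,\qquad 0<|\kappa|<1 . \tag{3}
$$

The sign of $\kappa$ is that of $\gamma_{\rm typ}-\gamma$.

We call $\gamma$ *non-arithmetic* if the numbers $\gamma+\ln r_k$ do not all lie in one lattice $d\mathbb Z$. This fails for at most countably many $\gamma$. It never fails if two of the numbers $\ln(r_k/r_l)$ are incommensurate, as for the example $(0.2,\,0.01,\,1)$ of [6].

## 3. Quantum baker map with vanishing randomization

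### 3.1. Quantum map and observables

Let $N\in n\mathbb N$, and let $\mathcal F_N$ have entries $N^{-1/2}\mathrm e^{-2\pi\mathrm i(x+1/2)(y+1/2)/N}$. The quantum baker map [13] and the map with escape are

$$
\mathcal B=\mathcal F_N^{-1}\,\mathrm{diag}(\mathcal F_{N/n},\dots,\mathcal F_{N/n}),\qquad M=\mathcal B\sqrt{r(\hat q)} .
$$

Here $\hat q$ is diagonal with entries $q_x=(x+\frac12)/N$, and $\hat p=\mathcal F_N^{-1}\hat q\,\mathcal F_N$.

For $a=a_1(q)a_2(p)$ we set $\mathrm{op}(a)=a_1(\hat q)a_2(\hat p)$. Normalized states $\psi_N$ *converge to a measure* $\mu$ if $\langle\psi_N|\mathrm{op}(a)|\psi_N\rangle\to\mu(a)$ for the indicator $a$ of every rectangle. By uniform approximation the same then holds for all Fourier modes, so the Husimi distributions converge weakly to $\mu$.

We write $\mathrm{tr}=N^{-1}\mathrm{Tr}$ and $\|O\|_2^2=\mathrm{tr}\,O^\dagger O$. Positive constants $c,C$ may change from line to line.

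### 3.2. Randomization

Let $G$ have independent centred complex Gaussian entries of variance $1/N$. For $0<\delta\le1$ define

$$
M_\delta=M+\delta G .
$$

Almost surely $\|M_\delta-M\|\le3\delta$ for large $N$. For $\delta=\delta_N\to0$ the matrix $M_\delta$ therefore quantizes the same deterministic map and the same reflectivity as $M$. A resonance state is a normalized solution of $M_\delta\psi=z\psi$. Its decay rate is $-\ln|z|^2$.

## 4. Semiclassical structure of resonance states

### 4.1. Conditionally invariant measures

Let $\gamma\ne\gamma_{\rm typ}$. By (3), $P_k=(\mathrm e^\gamma r_k)^\kappa/n$ is a probability vector. Let $\nu_\gamma$ be the measure with independent symbols distributed as follows:

- for $\kappa>0$, the past symbols have law $P$ and the future symbols are uniform;
- for $\kappa<0$, the past symbols are uniform and the future symbols have law $P$.

The mean of $\ln\rho$ is $\Lambda'(0)$ for a uniform symbol and $\Lambda'(\kappa)$ under $P$. In both cases it is thus negative in the future and positive in the past. Hence $I_j$ decays exponentially in both directions, and $1\le Z<\infty$ holds $\nu_\gamma$-almost everywhere. We define

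$$
\boxed{\;\mathrm d\mu_\gamma=\frac{Z^{|\kappa|-1}\,\mathrm d\nu_\gamma}{\int Z^{|\kappa|-1}\,\mathrm d\nu_\gamma}\;} \tag{4}
$$

By construction $\int\rho^{|\kappa|}\,a\circ T\,\mathrm d\nu_\gamma=\int a\,\mathrm d\nu_\gamma$. Together with $Z=\rho\,(Z\circ T)$ this gives conditional invariance,

$$
\int r\;a\circ T\,\mathrm d\mu_\gamma=\mathrm e^{-\gamma}\int a\,\mathrm d\mu_\gamma ,
$$

for all bounded measurable $a$.

For $\gamma=\gamma_{\rm typ}$ we use a theorem of Babillot, Bougerol and Elie [14]. Consider a random map $w\mapsto Aw+B$, where $(A,B)$ takes finitely many values and $A>0$. Suppose that $\langle\ln A\rangle=0$, that $A\not\equiv1$, and that there is no common fixed point. Then there is an invariant Radon measure, and it is unique up to a factor.

Let $\Omega_-$ and $\Omega_+$ be these measures for $x\mapsto(1+x)/\rho$ and $y\mapsto1+\rho y$. We define

$$
\mu_{\gamma_{\rm typ}}([\alpha_{-J}\dots\alpha_{J-1}])=\frac{n^{-2J}}{\mathcal N}\iint\frac{\Omega_-(\mathrm dx)\,\Omega_+(\mathrm dy)}{I_{-J}\,x+\sum_{j=-J}^{J-1}I_j+I_J\,y}, \tag{5}
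$$

where $\mathcal N$ is the double integral for $J=0$. Section 5.2 shows that this is a probability measure.

### 4.2. Random vector model

For the present randomization a random vector model can be proved. This subsection uses only $\|M\|\le C$. Put $\sigma^2=\delta^2/N$, $H_z=(M-z)^\dagger(M-z)$, and

$$
\Psi(z)=\max_{v\ge0}\big[\ln\det(H_z+v)-v/\sigma^2\big].
$$

The bracket is strictly concave in $v$. Let $v(z)$ be its maximizer, and set

$$
K_z=H_z+v(z),\qquad D_N=\{z:\ v(z)>N^{-1/2}\}.
$$

On $D_N$ the derivative of the bracket vanishes, which means

$$
\delta^2\,\mathrm{tr}\,K_z^{-1}=1 . \tag{6}
$$

In particular $N^{-1/2}<v(z)\le\delta^2$ there, and the sets $D_N$ are uniformly bounded.

**Lemma 1.** *Let $O_N$ be deterministic matrices of bounded norm. Almost surely*

$$
\langle\psi|O_N|\psi\rangle-\frac{\mathrm{tr}\,O_NK_z^{-1}}{\mathrm{tr}\,K_z^{-1}}\to0 ,
$$

*uniformly over all resonance states with eigenvalue $z\in D_N$.*

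*Proof.* Let $\mathrm d\psi$ be the uniform probability measure on unit vectors modulo phase. By the Kac–Rice formula [10], the mean density of eigenpairs with respect to $\mathrm d^2z\,\mathrm d\psi$ is

$$
\frac{\mathrm e^{-\langle\psi|H_z|\psi\rangle/\sigma^2}}{\pi(N-1)!\,\sigma^{2N}}\;\mathbb E|\det(L+\sigma G')|^2 . \tag{7}
$$

Here $L$ is the compression of $M-z$ to $\psi^\perp$, and $G'$ has standard complex Gaussian entries.

Distinct minors of $G'$ are uncorrelated, and a minor of order $k$ has mean square $k!$. Hence, for any square matrix $L$,

$$
\mathbb E|\det(L+\sigma G')|^2=\int_0^\infty\mathrm e^{-s}\det(L^\dagger L+\sigma^2s)\,\mathrm ds . \tag{8}
$$

For $s\ge2N$ the logarithmic derivative of the integrand is at most $-1/2$. So the integral is at most $2N+2$ times the supremum of the integrand.

In (7), $L^\dagger L$ is bounded by the compression of $H_z$. Cramer's rule then gives $\det(L^\dagger L+t)\le t^{-1}\det(H_z+t)$ for $t>0$. Taking $t=\sigma^2(s+1)$ bounds the integrand of (8) by $\sigma^{-2}\mathrm e^{\Psi(z)+1}$. Using $\mathrm e^{-x}\le N!/x^N$, we find that on $D_N$ the density (7) is at most

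$$
N^C\,\frac{\det K_z}{\langle\psi|K_z|\psi\rangle^N}.
$$

The fraction is the probability density of $\xi/\|\xi\|$, where $\xi$ is a complex Gaussian vector with covariance $\sigma^2K_z^{-1}$. By (6) this covariance has trace $1$ and norm at most $N^{-1/2}$. By Bernstein's inequality, $\|\xi\|^2$ or $\langle\xi|O_N|\xi\rangle$ deviates from its mean by more than $\varepsilon\le1$ with probability at most $C\mathrm e^{-c\varepsilon^2\sqrt N}$. The expected number of eigenpairs with a deviation of any fixed size is therefore summable in $N$. The Borel–Cantelli lemma completes the proof. ∎

The next lemma, proved in Appendix B, guarantees that these resonance states exist.

**Lemma 2.** *Fix a closed disc of positive radius. Almost surely, for all large $N$ for which the disc lies in $D_N$, it contains an eigenvalue of $M_\delta$.*

### 4.3. Semiclassical theorem

**Theorem 1.** *Let $\gamma\in(\gamma_{\rm nat},\gamma_{\rm inv})$ be non-arithmetic or equal to $\gamma_{\rm typ}$. Let $\delta_N\to0$ with*

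$$
\ln(1/\delta_N)=o\big((\ln N)^{1/3}\big). \tag{9}
$$

*Then almost surely:*

*(a) every point of the circle $|z|^2=\mathrm e^{-\gamma}$ is a limit of eigenvalues of $M_{\delta_N}$;*

*(b) every sequence of resonance states of $M_{\delta_N}$ whose decay rates tend to $\gamma$ converges to $\mu_\gamma$.*

*The exceptional event can be chosen independently of $\gamma$. For a fixed $\gamma\ne\gamma_{\rm typ}$, condition (9) may be weakened to $\delta_N\ge N^{-c}$, where $c>0$ depends on $\gamma$ and the reflectivities.*

### 4.4. Properties of the measure $\mu_\gamma$

*(i)* At $\gamma_{\rm nat}$ and $\gamma_{\rm inv}$ the second zero of $\Lambda$ is $\kappa=\pm1$. Formula (4) then gives the natural and the inverse natural measure, in agreement with [5–7].

*(ii)* For $\gamma\ne\gamma_{\rm typ}$ the measure $\mu_\gamma$ is equivalent to $\nu_\gamma$. It is absolutely continuous along the unstable direction for every $\gamma<\gamma_{\rm typ}$, and along the stable direction for every $\gamma>\gamma_{\rm typ}$. Its information dimension is

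$$
D_1=1-\frac{\sum_kP_k\ln P_k}{\ln n}.
$$

*(iii)* The product measures of [5] have symbol laws proportional to $r_k^{1-\xi}$ in the past and $r_k^{-\xi}$ in the future, with $0<\xi<1$. Neither law is uniform. By the law of large numbers these measures are singular with respect to (4).

*(iv)* Under (9), all but $o(N)$ resonance states converge to the single measure (5). This is an analogue of quantum ergodicity. To see it we use Weyl's inequalities, as in [15]:

$$
\frac JN\sum_i|\gamma_i-\gamma_{\rm typ}|\le\mathrm{tr}\,\big|\ln\big(\mathrm e^{J\gamma_{\rm typ}}M_\delta^{\dagger J}M_\delta^J\big)\big| ,
$$

where $\gamma_i$ are the decay rates. By (10) below, the right side tends to $\langle|\ln I_J|\rangle=O(\sqrt J)$, evaluated at $\gamma_{\rm typ}$. Since $J$ is arbitrary, the decay rates concentrate at $\gamma_{\rm typ}$, and Theorem 1 applies.

## 5. Proof of the semiclassical theorem

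By Lemma 1 we need the phase-space distribution of $K_z^{-1}$. We first express it through a Green function on classical orbits, and then take the limit $v\to0$.

### 5.1. Reduction to classical orbits

Let $Q_k$ be the projector on the position interval $[k/n,(k+1)/n)$. For a phase-space point $x$, represent $\mathcal B$ on $\ell^2(\mathbb Z)$ by the shift $e_j\mapsto e_{j+1}$. Represent $Q_k$ by the projector on $\{j:\alpha_j(x)=k\}$. Every word $\mathcal W$ in $\mathcal B^{\pm1}$ and the $Q_k$ then has a counterpart $\hat{\mathcal W}(x)$. Appendix A shows that, for words of length $m$,

$$
\big|\mathrm{tr}\,\mathcal W-\langle\hat{\mathcal W}_{00}\rangle\big|\le C^mN^{-1/4}. \tag{10}
$$

Let $|z|^2=\mathrm e^{-\gamma}$ and $v=|z|^2u$. A diagonal unitary removes the phase of $z$. The counterpart of $|z|^{-2}(H_z+v)$ is then the tridiagonal matrix $h$ with quadratic form

$$
\sum_j\Big(|\sqrt{\rho_j}f_j-f_{j+1}|^2+u|f_j|^2\Big)=\sum_j\Big(I_{j+1}|\varphi_{j+1}-\varphi_j|^2+uI_j|\varphi_j|^2\Big), \tag{11}
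$$

where $f_j=\sqrt{I_j}\,\varphi_j$. Define $g_{\gamma,u}=(h^{-1})_{00}$. Then $1/g_{\gamma,u}$ is the minimum of (11) subject to $f_0=1$.

**Lemma 3.** *Let $a$ be the indicator of a rectangle, or $a=1$. For $u\le1$, $J\ge1$ and $\gamma$ in a compact set,*

$$
\Big||z|^2\,\mathrm{tr}\big[\mathrm{op}(a)(H_z+v)^{-1}\big]-\langle a\,g_{\gamma,u}\rangle\Big|\le Cu^{-3}\big(\varepsilon_J+C^JN^{-1/8}\big), \tag{12}
$$

*where $\varepsilon_J^2=\big\langle\min_{0\le i\le J}\mathrm e^{-|\ln I_i|}\big\rangle$.*

*Proof.* Let $\Gamma$ be the inverse of the restriction of $h$ to $[-J,J]$. Then $|\Gamma_{ij}|\le1/u$ and $\Gamma_{ii}\ge c$.

The $k$-th column of $\Gamma$ minimizes the restricted form for a given value at $k$. Truncating $\varphi$ to the interval $[0,\varphi_k]$ does not increase (11), so $0\le\Gamma_{jk}\le\Gamma_{kk}\sqrt{I_j/I_k}$. By symmetry $\Gamma_{i0}\le u^{-1}\mathrm e^{-|\ln I_i|/2}$. For a tridiagonal matrix, $\Gamma_{J0}=\Gamma_{Ji}\Gamma_{i0}/\Gamma_{ii}$ whenever $0\le i\le J$, and similarly at $-J$. Therefore

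$$
\langle\Gamma_{\pm J,0}^2\rangle\le Cu^{-4}\varepsilon_J^2 .
$$

Restore the phase of $z$. Each $\Gamma_{j0}$ is a function of $\alpha_{-J},\dots,\alpha_J$. Quantize it by replacing the indicator of each symbol sequence with the ordered product of the operators $\mathcal B^{-i}Q_{\alpha_i}\mathcal B^i$, and call the result $\tilde\Gamma_j$. Put

$$
\mathcal X=\sum_{|j|\le J}\mathcal B^j\tilde\Gamma_j,\qquad \mathcal E=|z|^{-2}(H_z+v)\mathcal X-1 .
$$

Both are combinations of words of length $O(J)$, with coefficients of total modulus at most $C^J/u$. The vector $\hat{\mathcal E}e_0$ is supported at $\pm(J+1)$, where it is bounded by $C|\Gamma_{\pm J,0}|$. Applying (10) to $\mathcal E^\dagger\mathcal E$ gives

$$
\|\mathcal E\|_2\le Cu^{-2}\varepsilon_J+C^Ju^{-1}N^{-1/8}.
$$

Replacing $|z|^2(H_z+v)^{-1}$ by $\mathcal X$ in (12) costs at most $u^{-1}\|\mathcal E\|_2$. Replacing $g_{\gamma,u}$ by $\Gamma_{00}$ costs at most $u^{-1}\langle\|\hat{\mathcal E}e_0\|\rangle$. By Appendix A, $\mathrm{op}(a)$ is within $CN^{-1/4}$ in $\|\cdot\|_2$ of the word that quantizes $a$ in the above manner. One more application of (10) gives (12). ∎

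### 5.2. Limit of the classical Green function

This step selects the measure.

**Lemma 4.** *Let $\gamma$ be as in Theorem 1. There is $s_*<1$ such that*

$$
\langle g_{\gamma',u}\rangle\ge c\,u^{s_*-1} \tag{13}
$$

*for $\gamma'$ near $\gamma$ and $u\le1$. For the indicator $a$ of any rectangle,*

$$
\frac{\langle a\,g_{\gamma',u}\rangle}{\langle g_{\gamma',u}\rangle}\to\mu_\gamma(a)\qquad\text{as }(\gamma',u)\to(\gamma,0).
$$

*Proof.* **Step 1: two independent recursions.** With $f_0=1$, the terms of (11) with $j<0$ and those with $j\ge0$ can be minimized separately. Call the minima $uX$ and $uY$. Minimizing over $f_{-1}$ and $f_1$ gives

$$
ug=\frac1{X+Y},\qquad X=\phi\Big(\frac{1+X\circ T^{-1}}{\rho_{-1}}\Big),\qquad Y=1+\rho_0\,\phi(Y\circ T), \tag{14}
$$

with $\phi(w)=w/(1+uw)$. The variable $X$ depends only on the past and $Y$ only on the future, so they are independent.

Let $W$ be either of them. It satisfies $W=\Phi(W')$, where the map $\Phi$ depends on one symbol and $W'$ is a copy of $W$ independent of that symbol. The maps $\Phi$ are increasing and obey

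$$
c\le\Phi(w)\le\min(Aw+B,\;C/u).
$$

Here $(A,B)=(1/\rho,1/\rho)$ for $X$ and $(A,B)=(\rho,1)$ for $Y$. As $u\to0$, $\Phi(w)\to Aw+B$ locally uniformly.

Number the symbols away from the origin. Put $\Pi_J=A_1\cdots A_J$ and $S_J=\sum_{i=1}^J\Pi_{i-1}B_i$. Then $S_\infty$ equals $\sum_{j<0}I_j$ for $X$ and $\sum_{j\ge0}I_j$ for $Y$.

**Step 2: a uniform growth bound.** Let $F(w)=\mu_{\rm L}(W\le w)$. Choose $s\in(0,1)$ with $\langle A^{-s}\rangle>1$ at $\gamma$. All zeros of $\Lambda$ lie in an interval of length less than $1$ containing $0$. We can therefore choose the exponents for $X$ and $Y$ so that $s_*=s_X+s_Y<1$.

There exist $J$ and $\lambda>1$ with

$$
\mu_{\rm L}(\Pi_J^{-1}>2\lambda)\ge\lambda^{-s}.
$$

Otherwise the bound $\Pi_J^{-1}\le C^J$ would give $\langle\Pi_J^{-s}\rangle=O(J)$, whereas this average grows exponentially. The inequality persists for $\gamma'$ near $\gamma$.

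We have $W\le S_J+\Pi_JW'$, with $W'$ a copy of $W$ independent of the first $J$ symbols. Hence $F(w)\ge\lambda^{-s}F(\lambda w)$ for $w\ge w_0$, where $w_0$ is a uniform upper bound for $2S_J$. Iterating and using $W\ge c$, we obtain

$$
F(w)\le Cw^sF(w_0),\qquad\langle\mathrm e^{-\theta W}\rangle\le C\theta^{-s}\mathrm e^{-c\theta}F(w_0) \tag{15}
$$

for all $w,\theta>0$. Since $F(C/u)=1$, it follows that $F(w_0)\ge cu^s$. Together with (14) and independence, this proves (13).

**Step 3: limit points.** By (15), every sequence $(\gamma',u)\to(\gamma,0)$ has a subsequence along which $\mathrm dF/F(w_0)$ converges vaguely to a Radon measure $\Omega$ on $[0,\infty)$. It is nonzero because $\Omega([0,w_0])\ge1$. Let $\hat\Omega$ be its Laplace transform.

Composing a continuous function of compact support with $\Phi$ gives uniformly convergent functions with uniformly bounded supports. So $\Omega$ is invariant under the random map $w\mapsto Aw+B$. Let $b$ be the indicator of a fixed choice of the first $J$ symbols. The same argument, with (15) controlling the tails, gives

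$$
\frac{\langle b\,\mathrm e^{-\theta W}\rangle}{F(w_0)}\to n^{-J}\mathrm e^{-\theta S_J}\,\hat\Omega(\Pi_J\theta). \tag{16}
$$

**Step 4: identification of $\Omega$.** There are three cases.

If $\langle\ln A\rangle=0$, then $\Omega$ is unique up to a factor by the theorem quoted in Sec. 4.1.

If $\langle\ln A\rangle<0$, then $\Phi_1\circ\dots\circ\Phi_J(0)\le W\le S_\infty$. The series $S_\infty$ is almost everywhere continuous in $\gamma'$ at $\gamma$. So $W\to S_\infty$ almost everywhere, and the limit (16) is a constant times $\langle b\,\mathrm e^{-\theta S_\infty}\rangle$.

If $\langle\ln A\rangle>0$, put $k=|\kappa|$. Weighting a uniform symbol by $A^{-k}$ gives it the law $P$. Write $\langle\cdot\rangle_P$ for the average over independent symbols with this law. By invariance of $\Omega$, the function $\chi(\theta)=\theta^k\hat\Omega(\theta)$ satisfies

$$
\chi(\theta)=\langle\mathrm e^{-\theta B}\chi(A\theta)\rangle_P . \tag{17}
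$$

Set $\zeta(\theta)=\langle(1-\mathrm e^{-\theta B})\chi(A\theta)\rangle_P$. By (15) and $s<1$ we have $0\le\zeta\le C\theta^{k/2}$. Since $\langle A^{k/2}\rangle_P=\mathrm e^{\Lambda(\kappa/2)}<1$,

$$
\omega(\theta):=\sum_{J\ge0}\langle\zeta(\Pi_J\theta)\rangle_P\le C\theta^{k/2}.
$$

The continuous function $f=\chi+\omega\ge0$ solves $f(\theta)=\langle f(A\theta)\rangle_P$.

By non-arithmeticity, the values of $\ln A$ generate a dense subgroup of $\mathbb R$. In this situation Deny's theorem [16] states that every continuous nonnegative solution is a nonnegative combination of the powers $\theta^t$ with $\langle A^t\rangle_P=1$. These exponents are $t=0$ and $t=k$. Thus $\chi(\theta)$ has a finite limit $c_0$ as $\theta\to0$, and by (15) it is bounded.

Under $P$ we have $\Pi_J\to0$ almost surely. Iterating (17) therefore gives $\chi(\theta)=c_0\langle\mathrm e^{-\theta S_\infty}\rangle_P$, and $c_0>0$ because $\Omega\ne0$. The limit (16) becomes

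$$
c_0\,\theta^{-|\kappa|}\,\langle b\,\mathrm e^{-\theta S_\infty}\rangle_P .
$$

**Step 5: combining past and future.** Split $a=a_-a_+$ into its past and future factors. By (14),

$$
u\langle a\,g\rangle=\int_0^\infty\langle a_-\mathrm e^{-\theta X}\rangle\,\langle a_+\mathrm e^{-\theta Y}\rangle\,\mathrm d\theta .
$$

Divide by the two factors $F(w_0)$. By (15) the integrand is then bounded by the integrable function $C\theta^{-s_*}\mathrm e^{-c\theta}$, so we may insert the limits (16).

For $\gamma\ne\gamma_{\rm typ}$ one of $X,Y$ belongs to the second case of Step 4 and the other to the third. Up to a positive constant independent of $a$, the limit is

$$
\int\!\!\int_0^\infty a\,\theta^{-|\kappa|}\mathrm e^{-\theta Z}\,\mathrm d\theta\,\mathrm d\nu_\gamma\;\propto\;\int a\,Z^{|\kappa|-1}\,\mathrm d\nu_\gamma .
$$

For $\gamma=\gamma_{\rm typ}$ both belong to the first case, and the limit is a finite positive multiple of (5). The constants cancel upon division by the result for $a=1$. The ratio thus has the same limit along every subsequence. These limits are additive over rectangles, so (5) defines a probability measure. ∎

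### 5.3. Completion of the proof

Choose $m>2/(1-s_*)$ and put $u_N=\delta_N^m$. We first find $J$ with $\varepsilon_J\le u_N^4$ for all decay rates near $\gamma$.

If $\gamma\ne\gamma_{\rm typ}$, then $\varepsilon_J^2\le\langle I_J^{\kappa/2}\rangle\le\mathrm e^{-cJ}$. So $J=O(\ln(1/u_N))$ suffices.

For general $\gamma$ let $t$ be large. By the central limit theorem, the random walk $\ln I_i$ leaves $[-t,t]$ within $\lceil t^2\rceil$ steps with probability at least $c$, whatever its drift and starting point. Hence $\varepsilon_J^2\le\mathrm e^{-t}+C\mathrm e^{-cJ/t^2}$, and $J=O(\ln^3(1/u_N))$ suffices.

Under either hypothesis on $\delta_N$, with the exponent $c$ in the theorem small enough, we get $u_N^{-3}C^JN^{-1/8}\to0$. The error in (12) then tends to zero, uniformly for $u_N\le u\le1$ and for $z$ in a fixed annulus around the circle $|z|^2=\mathrm e^{-\gamma}$. By (13), on this annulus

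$$
\delta_N^2\,\mathrm{tr}\,(H_z+|z|^2u_N)^{-1}\ge c\,\delta_N^{\,2-m(1-s_*)}\to\infty .
$$

For large $N$ it follows that $N^{-1/2}<|z|^2u_N<v(z)\le\delta_N^2$. So the annulus lies in $D_N$, and Lemma 2 gives (a).

For (b), let $z_N$ be the eigenvalues and $\gamma_N\to\gamma$ their decay rates. Put $u=v(z_N)/|z_N|^2$, which exceeds $u_N$ and tends to zero. Lemmas 1, 3 and 4 give

$$
\langle\psi_N|\mathrm{op}(a)|\psi_N\rangle=\frac{\langle a\,g_{\gamma_N,u}\rangle}{\langle g_{\gamma_N,u}\rangle}+o(1)\to\mu_\gamma(a).
$$

Lemmas 1 and 2 are needed only for the countably many rectangles and rational discs, and their exceptional events do not involve $\gamma$. ∎

## 6. Anosov maps with escape

The formula is not specific to the baker map. Let $T$ be a smooth area-preserving Anosov map of the torus, and let $r>0$ be smooth. Now $\mathrm{op}$ denotes Weyl quantization. We assume unitary matrices $U$ with the Egorov property $\|U^{-1}\mathrm{op}(a)U-\mathrm{op}(a\circ T)\|\to0$ for smooth $a$. The deterministic matrices $M$ need only satisfy $\|M-U\mathrm{op}(\sqrt r)\|\to0$.

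Keep definition (1), put $\Lambda(\beta)=\lim_{J\to\infty}J^{-1}\ln\langle I_J^\beta\rangle$, and define the three decay rates by (2). Let $\kappa$ be the nonzero root of $\Lambda$. Let $\nu_\gamma$ be the weak limit, as $J\to\infty$, of the normalized measures

$$
I_{-J}^{-\kappa}\,\mu_{\rm L}\quad(\kappa>0),\qquad I_J^{\kappa}\,\mu_{\rm L}\quad(\kappa<0).
$$

This is the natural measure, respectively the inverse natural measure, for the reflectivity $r^{|\kappa|}$. Call $\gamma$ non-arithmetic if the sums of $\ln\rho$ over periodic orbits do not all lie in one lattice.

**Theorem 2.** *Let $\gamma\in(\gamma_{\rm nat},\gamma_{\rm inv})\setminus\{\gamma_{\rm typ}\}$ be non-arithmetic. For each fixed $\delta$, almost surely, every point of the circle $|z|^2=\mathrm e^{-\gamma}$ is a limit of eigenvalues of $M_\delta$. All sequences of resonance states whose decay rates tend to $\gamma$ converge weakly to one nonrandom measure. As $\delta\to0$, this measure converges weakly to (4).*

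The proof is given in Appendix C.

The perturbation $G$ treats all of phase space equally. To see that this matters, let $w>0$ be smooth, put $\Sigma=\mathrm{op}(\sqrt w)$, and define $Z_w=\sum_jI_j\,w\circ T^j$.

**Corollary.** *For $M+\delta\,\Sigma^{-1}G\Sigma$, Theorem 2 holds with $Z$ replaced by $Z_w$. For some $w$ the resulting measure differs from $\mu_\gamma$.*

*Proof.* Conjugation by $\Sigma$ gives $\Sigma M\Sigma^{-1}+\delta G$. Theorem 2 applies to this matrix with reflectivity $r\,(w\circ T)/w$. This change preserves $\Lambda$ and the periodic sums. It replaces $Z$ by $Z_w/w$ and, by Appendix C, $\nu_\gamma$ by a multiple of $w^{|\kappa|}\nu_\gamma$. Undoing the conjugation divides the limit measure by $w$, which gives the first claim.

If the result were $\mu_\gamma$ for every $w$, each ratio $Z_w/Z$ would be constant almost everywhere. The probability measure with weights $I_j(x)/Z(x)$ at the points $T^jx$ would then be the same for $\nu_\gamma$-almost every $x$. This would force $\nu_\gamma$ to have countable support, but it has no atoms. ∎

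By letting $\delta$ decrease slowly with $N$, we obtain two families of matrices, both within $o(1)$ of $M$ in norm. Their resonance states in a shrinking window around $\gamma$ have different limits. Thus no rule based only on $T$, $r$ and $\gamma$ selects the limit for all such quantizations. This does not contradict the numerical results of [7], which concern specific unperturbed systems. It shows that a proof for those systems must use more than the Egorov property.

## 7. Conclusions and outlook

For the baker map with partial escape and a uniform randomization of vanishing norm, we have proved that individual resonance states converge to the explicit measures (4) and (5). No scale of randomization remains in the limit. The direction along which the limit is absolutely continuous switches from unstable to stable at $\gamma_{\rm typ}$. Formula (4) also holds for Anosov maps when the limits $N\to\infty$ and $\delta\to0$ are taken in that order.

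Several questions remain open. (i) It is not known whether $\mu_\gamma$ describes the matrix with $\delta=0$, or how it relates to the refinement limits proposed in [6, 7]. The dimension formula of Sec. 4.4 offers a direct test. (ii) Our proofs do not cover arithmetic decay rates other than $\gamma_{\rm typ}$, the two edges of the spectrum, full escape, or $\gamma_{\rm typ}$ for Anosov maps. (iii) An extension to flows would make the formula applicable to optical cavities.

## Appendix A. Traces of words

For $j\ge0$ let $Q_k^{(j)}$ project on the positions $q_x$ with digit $\alpha_j=k$, so that $Q_k^{(0)}=Q_k$. For $j<0$ put $Q_k^{(j)}=\mathcal F_N^{-1}Q_k^{(-j-1)}\mathcal F_N$. We need the following Egorov estimate; see [17] for related results:

$$
\big\|Q_k^{(j)}\mathcal B-\mathcal BQ_k^{(j+1)}\big\|_2^2\le Cn^{|j|}\,\frac{\ln N}{N}. \tag{18}
$$

Summing a geometric series gives $|\mathcal B_{xy}|\le C/(1+N\,d(q_x,nq_y))$, where $d$ is the distance modulo $1$. For $j\ge0$, an entry contributes to (18) only if the shorter arc between $q_x$ and $nq_y$ contains a multiple of $n^{-j-1}$. There are $n^{j+1}$ such points. Each contributes at most $C\sum_{0\le i,i'\le N}(1+i+i')^{-2}\le C\ln N$ to the sum of squared entries. This proves (18) for $j\ge0$. For $j=-1$ the left side vanishes. The case $j<-1$ follows because $\mathcal F_N\mathcal B\mathcal F_N^{-1}$ is the transpose of $\mathcal B$.

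By iteration, $\mathcal B^{-j}Q_k\mathcal B^j$ is within $C(n^{|j|}\ln N/N)^{1/2}$ of $Q_k^{(j)}$ in $\|\cdot\|_2$. For a rectangle, $\mathrm{op}(a)$ is a product of the $Q_k^{(j)}$. This gives the approximation used in Lemma 3.

A word of length $m$ has the form $\mathcal B^s\prod_i\mathcal B^{-j_i}Q_{k_i}\mathcal B^{j_i}$. After taking the adjoint if necessary and conjugating by a power of $\mathcal B$, we may assume $0\le s\le m$ and $0\le j_i\le2m$. Within the error allowed in (10), the word equals $\mathcal B^sQ$ with the diagonal projector $Q=\prod_iQ_{k_i}^{(j_i)}$.

For $s=0$, $\mathrm{tr}\,Q$ is the Lebesgue measure of the corresponding set up to $C^m/N$, as required.

For $s>0$ the classical side of (10) is zero. By cyclicity and (18),

$$
\mathrm{tr}\,\mathcal B^sQ=\sum_k\mathrm{tr}\,Q_k^{(j)}\mathcal B^sQQ_k^{(j)}=\mathrm{tr}\Big[\mathcal B^sQ\sum_kQ_k^{(j+s)}Q_k^{(j)}\Big]+O\Big(\sqrt{n^{j+s}\ln N/N}\Big).
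$$

This inserts the condition $\alpha_j=\alpha_{j+s}$. Repeat the step for $j=0,\dots,l-1$, with $n^l$ of order $N^{1/4}$. The final projector has normalized trace at most $n^{-l}+Cn^s/N$. The accumulated error is at most $C^mN^{-3/8}(\ln N)^{3/2}$. This proves (10).

## Appendix B. Existence of resonances

We prove Lemma 2. For $z\in D_N$ put $L=M_\delta-z$ and $\ell(z)=\ln|\det L|^2-\Psi(z)$. Equation (8), applied to $M-z$, gives $\mathbb E\,\mathrm e^{\ell(z)}\le2N+2$.

For the lower tail let $\tau>0$, and use

$$
\frac1{\det(L^\dagger L+\tau)}=\int\mathrm d\psi\int_0^\infty\frac{s^{N-1}}{(N-1)!}\,\mathrm e^{-s\|L\psi\|^2-s\tau}\,\mathrm ds .
$$

With $y=s/(1+s\sigma^2)\le\sigma^{-2}$, Gaussian integration gives

$$
\mathbb E\,\mathrm e^{-s\|L\psi\|^2}=(1+s\sigma^2)^{-N}\mathrm e^{-y\langle\psi|H_z|\psi\rangle}.
$$

The mean of the integrand is thus at most

$$
\mathrm e^{v(z)/\sigma^2-s\tau}\,\frac{y^{N-1}\mathrm e^{-y\langle\psi|K_z|\psi\rangle}}{(N-1)!}\le\mathrm e^{v(z)/\sigma^2-s\tau}\,\langle\psi|K_z|\psi\rangle^{1-N}.
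$$

Since $\|K_z\|\le C$, integration yields $\mathbb E\det(L^\dagger L+\tau)^{-1}\le C\tau^{-1}\mathrm e^{-\Psi(z)}$.

Let $d_i$ be the distance of the $i$-th row of $L$ from the span of the other rows. Then $\mathrm{Tr}(L^\dagger L)^{-1}=\sum_id_i^{-2}$, so

$$
\det(L^\dagger L+\tau)\le|\det L|^2\exp\Big(\tau\sum_id_i^{-2}\Big).
$$

The Gaussian density is bounded, which gives $\mathbb P(d_i^2<N\tau)\le N\tau/\sigma^2$. With $\tau=\mathrm e^{-t/2}$, Markov's inequality yields $\mathbb P(\ell(z)<-t)\le N^C\mathrm e^{-t/2}$. Hence $\mathbb E\,\mathrm e^{|\ell(z)|/4}\le N^C$. By convexity the same bound holds for the average of $\ell$ over the boundary of the disc. Almost surely, this average and the value at the centre are both $O(\ln N)$.

If the disc contains no eigenvalue, $\ln|\det L|$ is harmonic on it. The boundary average of $\Psi$ then exceeds its central value by only $O(\ln N)$.

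On the other hand, $\Psi$ is smooth on $D_N$. At each point it touches from above the function obtained by freezing $v=v(z)$. Therefore

$$
\partial_z\partial_{\bar z}\Psi\ge v\,\mathrm{Tr}\Big[K_z^{-1}\big((M-z)(M-z)^\dagger+v\big)^{-1}\Big]\ge c\sqrt N .
$$

The excess is thus at least $c\sqrt N$, a contradiction for large $N$. ∎

## Appendix C. Proof for Anosov maps

We use standard thermodynamic formalism [18]. A Markov partition codes $T$ by a mixing subshift, on which $\mu_{\rm L}$ is a Gibbs measure for a Hölder potential. This has three consequences:

- $\mu_{\rm L}$ is at most a constant times the product of its past and future marginals.
- Up to uniformly bounded factors, $I_j$ depends only on the future for $j>0$ and only on the past for $j<0$.
- $\langle I_j^\beta\rangle$ is comparable to $\mathrm e^{j\Lambda(\beta)}$ for $j>0$.

Assume first that $\kappa>0$, and put $\vartheta=\mathrm e^{\Lambda(\kappa/2)}<1$.

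**Step 1: a tail estimate.** Let $R=\sum_{j\le0}1/I_j$. It has finite moments of every order in $(0,\kappa)$. We claim that, weakly,

$$
y^\kappa\,\mu_{\rm L}\big|_{\{R>y\}}\to c_1\nu_\gamma\qquad(y\to\infty), \tag{19}
$$

with $c_1>0$. The argument combines Goldie's subtraction [12] with the transfer operator approach to renewal theory [19].

Suppose first that $\rho$ and a locally constant test function $a\ge0$ depend only on the symbols $\alpha_j$ with $j\le l$. Let $\mathcal L_sa$ be $\rho^s$ times the conditional mean of $a\circ T$ given these symbols. This is a Ruelle operator on Hölder functions. The real and complex Ruelle–Perron–Frobenius theorems [18] give the following:

- Its spectral radius is at most $\mathrm e^{\Lambda(\mathrm{Re}\,s)}$.
- Near $s=\kappa$ it has the simple isolated leading eigenvalue $\mathrm e^{\Lambda(s)}$. Moreover $\mathcal L_\kappa^Ja\to\nu(a)\,e_\kappa$, with a probability measure $\nu$ and a function $e_\kappa>0$.
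- By non-arithmeticity, $1$ is not in its spectrum for $\mathrm{Re}\,s=\kappa$, $s\ne\kappa$.

For $\chi$ depending on the same symbols we have $\langle\chi\,\mathcal L_\kappa^Ja\rangle=\langle a\,I_{-J}^{-\kappa}\,\chi\circ T^{-J}\rangle$. This identifies $\nu$ with $\nu_\gamma$. It also shows that an additional positive continuous weight $\chi\circ T^{-J}$ does not change the normalized limit, as used in the Corollary.

The function $h_s=R^s-(R-1)^s$ is analytic in $0<\mathrm{Re}\,s<1$ and bounded, locally uniformly in $s$. From $R-1=(\rho R)\circ T^{-1}$ we get $\langle aR^s\rangle=\langle ah_s\rangle+\langle(\mathcal L_sa)R^s\rangle$. Hence

$$
\langle aR^s\rangle=\langle h_s\,(1-\mathcal L_s)^{-1}a\rangle\qquad(0<\mathrm{Re}\,s<\kappa).
$$

The right side continues analytically across $\mathrm{Re}\,s=\kappa$, except for the pole $c'\nu_\gamma(a)/(\kappa-s)$ with $c'=\langle h_\kappa e_\kappa\rangle/\Lambda'(\kappa)>0$. The Wiener–Ikehara theorem gives $\langle aR^{\kappa+1}\mathbf 1_{R\le y}\rangle\sim c'\nu_\gamma(a)\,y$. Partial integration gives (19).

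For general $\rho$, Sinai's lemma [18], applied at position $l$, writes $\rho=\rho^{(l)}\mathrm e^{b_l\circ T-b_l}$. Here $\rho^{(l)}$ is of the form just treated and $\|b_l\|_\infty\to0$. Passing to $\rho^{(l)}$ preserves $\Lambda$ and the periodic sums. It changes $R$ and every $I_j$ by a factor between $\mathrm e^{-2\|b_l\|_\infty}$ and $\mathrm e^{2\|b_l\|_\infty}$. Letting $l\to\infty$ proves (19) and the statements about $\nu_\gamma$ in general.

The three consequences of the Gibbs property also give $\int I_j^{\kappa/2}\mathrm d\nu_\gamma\le C\vartheta^{|j|}$. So $Z<\infty$ holds $\nu_\gamma$-almost everywhere. They further bound the future marginal of $\nu_\gamma$ by a multiple of that of $\mu_{\rm L}$, so $\nu_\gamma$ has no atoms.

**Step 2: the Green function.** Put $V=1/(ug_{\gamma,u})$, $\xi=1/(uR)$ and $Z_J=\sum_{|j|\le J}I_j$. We bound $V$ from both sides using (11).

For $\mu_{\rm L}$-almost every point, $I_j\to\infty$ as $j\to-\infty$. So the minimizer satisfies $\varphi_j\to0$ there. By the Cauchy–Schwarz inequality, its gradient terms sum to at least $1/R$. Also $|\varphi_j-1|^2\le C_JuV$ for $|j|\le J$. Thus

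$$
V\ge\xi+Z_J\big(1-\sqrt{C_JuV}\big)_+^2 .
$$

For an upper bound take $\varphi_j=1$ for $j\ge0$ and $\varphi_j=R^{-1}\sum_{i\le j}1/I_i$ for $j<0$. This gives

$$
V\le\xi+Z_J+\Delta_J,\qquad\Delta_J=\sum_{j>J}\Big[I_j+\frac{(R^2I_j)\circ T^{-j}}{R^2}\Big].
$$

By (19), $\mu_{\rm L}(R>y)\le Cy^{-\kappa}$ for all $y>0$. Choose $\lambda<1$ with $\vartheta\lambda^{-\kappa/2}<1$. The product bound for past and future yields

$$
\mu_{\rm L}(R>y,\ I_j>\lambda^j)+\mu_{\rm L}(R^2I_j>y^2\lambda^j)\le Cy^{-\kappa}(\vartheta\lambda^{-\kappa/2})^j .
$$

Hence $\Delta_J\le C\lambda^J$ on $\{R>y\}$, outside a set of measure at most $Cy^{-\kappa}(\vartheta\lambda^{-\kappa/2})^J$.

Fix $\Xi>0$ and consider the measure $u^{-\kappa}\mu_{\rm L}$. By (19), on $\{\xi<\Xi\}$ the joint distribution of the phase-space point and $\xi$ converges to $c_1\nu_\gamma\otimes\mathrm d(\xi^\kappa)$. Since $V\ge\xi$, the region $\xi\ge\Xi$ contributes $O(\Xi^{\kappa-1})$ to the integral of $1/V$. Let $u\to0$, then $J\to\infty$, then $\Xi\to\infty$. For continuous $a\ge0$ the two bounds on $V$ give

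$$
u^{1-\kappa}\langle a\,g_{\gamma,u}\rangle\to c_1\!\int\!\!\int_0^\infty\frac{a\,\mathrm d(\xi^\kappa)}{\xi+Z}\,\mathrm d\nu_\gamma=\frac{c_1\pi\kappa}{\sin\pi\kappa}\int a\,Z^{\kappa-1}\,\mathrm d\nu_\gamma . \tag{20}
$$

For $\kappa<0$ reverse time, replacing $I_j$ by $I_{-j}$ and $\kappa$ by $|\kappa|$. The weight $I_{j+1}$ in (11) becomes $I_j$. This only replaces $R$ in Step 2 by $R-1$, which has the same tail. So (20) holds with $|\kappa|$.

**Step 3: the quantum map.** We have $\mathrm{tr}\,\mathrm{op}(a)\to\langle a\rangle$. For $s\ne0$ we have $\mathrm{tr}\,U^s\mathrm{op}(a)\to0$. This follows from the Egorov property and a partition of unity away from the finitely many fixed points of $T^s$.

Approximate the resolvent by polynomials. The left side of (12) then tends to zero for smooth $a$, locally uniformly in $z\ne0$ and $v>0$.

The function $\langle g_{\gamma,u}\rangle$ is continuous and strictly decreasing in $u$. It is at most $1/u$, and by (20) it diverges as $u\to0$. The limit of equation (6), namely $\delta^2\mathrm e^\gamma\langle g_{\gamma,u}\rangle=1$, therefore has a unique solution $u(\delta)\in(0,\mathrm e^\gamma\delta^2]$.

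It follows that an annulus around the circle lies in $D_N$ for large $N$. Moreover $v(z_N)\to\mathrm e^{-\gamma}u(\delta)$ whenever $|z_N|^2\to\mathrm e^{-\gamma}$. Lemma 2 provides the eigenvalues, and Lemma 1 shows that the resonance states converge to the normalized measure $g_{\gamma,u(\delta)}\,\mu_{\rm L}$. By (20) this tends to $\mu_\gamma$ as $\delta\to0$. ∎
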